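# A classification of supersymmetric Landau–Ginzburg models with a higher conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superpotentials of two-dimensional $N=1$ models admitting a local conservation law of higher spin are classified by means of screening operators on free superfields. For a positive kinetic term, an indecomposable model is free, conformal, or a super Toda theory with at most three superfields. For exponential superpotentials in any signature, a law not coming from superconformal symmetry forces an odd simple root system of a finite-dimensional or affine Lie superalgebra, apart from one new family.

## 1. Introduction

For one scalar field in two dimensions, a higher conservation law or symmetry singles out the free, Liouville, sine-Gordon and Tzitzéica equations [DB, ZS]. Exponential systems with a full set of integrals are those of Cartan matrices [SY].

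Supersymmetric examples are built from Lie superalgebras with purely odd simple roots [O, LSS, EH]. Evans and Madsen determined which affine ones have a real form with positive kinetic energy [EM2, EM3]. They also tested, on particular models, the belief that every integrable Toda model with fermions comes from a Lie superalgebra [EM1]. To our knowledge, an arbitrary superpotential has been treated only for one superfield. Bercini and Trancanelli did so using the absence of particle production, and asked about several superfields and $N=(2,2)$ multiplets [BT].

Here we solve the classification problem by conservation laws, for any number of superfields. All statements are classical.

The rest of this section gives the definitions and the results. Section 2 treats the kernels of screening operators. In Section 3 we determine which sets of exponents can preserve a given charge. Section 4 deals with arbitrary real superpotentials.

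### 1.1 Conservation laws

Let $\mathfrak h$ be the complexification of an $n$-dimensional real space with a nondegenerate symmetric form $(\,,)$. Let $\mathcal O$ be the algebra of smooth complex functions on a convex open subset of the real space. For $W\in\mathcal O$ consider
$$\bar DD\Phi=\nabla W(\Phi),\tag{1.1}$$
where $D,\bar D$ are anticommuting odd derivations. Put $\partial=D^2$ and $\bar\partial=\bar D^2$.

Let $\mathcal A$ be the polynomial superalgebra in the components of $D^k\Phi$ ($k\ge1$), which have *weight* $k/2$. Define $\bar{\mathcal A}$ in the same way. The local fields of (1.1) form the algebra $\mathcal B=\mathcal O\otimes\mathcal A\otimes\bar{\mathcal A}$. The *spin* is the weight in $\mathcal A$ minus the weight in $\bar{\mathcal A}$.

A *higher conservation law* is a nonzero class $H=[f]\in\mathcal B/D\mathcal B$ of spin $w\ge2$ with $\bar Df\in D\mathcal B$. (The momentum has $w=3/2$.) An element of $\mathcal A$ killed by $\bar D$ is a *chiral current*. We call $H$ *superconformal* if its density $f$ can be chosen as a differential polynomial in chiral currents of weight at most $3/2$.

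We call $W$ *indecomposable* if there is no proper orthogonal splitting of the real space such that $\nabla_u\nabla_vW=0$ for all $u,v$ in different summands.

### 1.2 Results

**Theorem 1.1.** *Let the form be positive definite, and let $W$ be real and indecomposable. If $H$ is a higher conservation law, then one of the following holds, up to a constant added to $W$.*

1. *$\nabla_\rho W=W$ for some vector $\rho$, and $H$ is superconformal.*
2. *$n=1$, and $W$ is a polynomial of degree at most two, or $\lambda e^{k\Phi}+\mu e^{-k\Phi}$, or $\lambda\cos(k\Phi+\theta)$.*
3. *$n=2$ or $3$, and*
$$W=e^{(r,\Phi)}\operatorname{Re}\big(\lambda e^{i(a,\Phi)}\big)+e^{-(r,\Phi)}\operatorname{Re}\big(\mu e^{i(c,\Phi)}\big).\tag{1.2}$$
*Here $r,a,c$ are real, $a\perp r$, $|a|=|r|$, and $c$ either is zero or satisfies the same conditions as $a$.*

All these models do have higher conservation laws. In (1), $G=(D\Phi,\partial\Phi)-(\rho,D^3\Phi)$ is chiral and we can take $f=G\,DG$. For quadratic $W$ take $f=D\Phi\,\partial^3\Phi$. The remaining laws were constructed in:

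- [FGS] for the $N=1$ sine- and sinh-Gordon models;
- [GPZ] for $c=0$ (type $B(1,1)^{(1)}$) and for $c=\pm a$ (the $N=2$ sine-Gordon model);
- [EM3] for $n=3$ (type $D(2,1;\alpha)^{(1)}$).

The coefficients are immaterial, because a sum of exponentials preserves a charge exactly when each term does. Thus the list of [EM2] is complete among all smooth superpotentials. In particular, the only non-conformal indecomposable $W$ that is the real part of a holomorphic function is that of the $N=2$ sine-Gordon model.

Call a nonzero vector *grey* if it is isotropic and *black* otherwise. Distinct vectors are *adjacent* if they are not orthogonal. This makes every set of nonzero vectors a graph.

**Theorem 1.2.** *Let $W=\sum_{\alpha\in\Pi}c_\alpha e^{(\alpha,\Phi)}$ with $c_\alpha\ne0$, where $\Pi\subset\mathfrak h\setminus\{0\}$ is finite, connected and spans $\mathfrak h$. Suppose that some higher conservation law is not superconformal. Then, after rescaling the form, one of the following holds.*

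1. *$\Pi$ has the Gram matrix of one of these systems, where $(\varepsilon_i,\varepsilon_j)=(-1)^i\delta_{ij}$:*
   - *the chain $\varepsilon_i-\varepsilon_{i+1}$ $(1\le i<N)$, together with at most one of $\varepsilon_N,\ \varepsilon_{N-1}+\varepsilon_N$ and at most one of $-\varepsilon_1,\ -\varepsilon_1-\varepsilon_2$;*
   - *the same chain together with $\varepsilon_N-\varepsilon_1$, for even $N\ge4$;*
   - *three pairwise adjacent grey vectors with isotropic sum, possibly together with the negative of that sum.*
2. *$\mathfrak h$ has a basis of grey vectors $\beta_1,\beta_2,\gamma_1,\gamma_2$ whose only nonzero products are*
$$(\beta_1,\beta_2)=1,\qquad(\beta_1,\gamma_2)=(\beta_2,\gamma_1)=-1,\tag{1.3}$$
*and $\Pi$ consists of $\beta_1$, $\beta_2$ and points of the line through $\gamma_1,\gamma_2$.*

*In case (2) there is always a higher conservation law with $w=2$. It is not superconformal if $\Pi$ contains a point of the line other than $\gamma_1,\gamma_2$.*

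The systems in (1) are the purely odd simple root systems tabulated in [LSS, EM2]. Family (2) allows arbitrarily many exponentials in four fields, so those tables do not give the whole answer.

## 2. Free superfields and screening operators

Following Feigin and Frenkel [FF], we regard a conserved charge as an element of a joint kernel of screening operators; see [S] for supersymmetric $W$-algebras. We fix the charge and let the exponents vary.

### 2.1 Reduction to free fields

For $a\in\mathfrak h$ put $\xi_a=(a,D\Phi)$ and $x_a=D\xi_a$. Let $e_i$ be an orthonormal basis, and let $P=\mathbb C[\nabla_1,\dots,\nabla_n]$. A subscript $+$ denotes the part of positive weight, and "degree" means polynomial degree.

Looking at the highest derivative shows that $D$ is injective on $\mathcal A_+$. Looking at the terms of lowest degree then gives, for every $P$-module $M$:
$$D+\textstyle\sum_i\xi_{e_i}\nabla_i\ \text{ is injective on }M\otimes\mathcal A_+.\tag{2.1}$$

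**Lemma 2.1.** *Every higher conservation law has a density $f\in\mathcal A$, and then $\bar Df\in D(PW\otimes\mathcal A)$.*

*Proof.* Let $D_0,\bar D_0$ be the derivations for $W=0$. They raise the sum of the two weights, while $D-D_0$ and $\bar D-\bar D_0$ lower it. Let $\bar Df=Dg$, and let $f_k$ be the component of $f$ of largest $\bar{\mathcal A}$-weight $k$. By (2.1), $D_0$ is injective on the top component of $g$. Hence $\bar D_0f_k\in\operatorname{im}D_0$.

Put $M=(\mathcal O\otimes\mathcal A)/\operatorname{im}D$. If $k>0$, then (2.1) for $M\otimes\bar{\mathcal A}_+$ gives $f_k\in\operatorname{im}D_0$, so we can lower $k$. If $k=0$, we get $\nabla_if=Dh_i$. By (2.1), $\nabla_ih_j=\nabla_jh_i$. So $h_i=\nabla_ih$ for some $h$, and $f-Dh\in\mathcal A$.

Once $f\in\mathcal A$, the top component of $g$ lies in $\mathcal O\otimes\mathcal A$. Now apply (2.1) with $M=\mathcal O/PW$. ∎

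*Remark.* Our definition also covers ordinary currents $\bar\partial t=\partial s$ with $t$ of spin at least $3$. Suppose there is no higher conservation law. Applying this to $\bar Dt$ and then to $t$ gives $t=Dk$, whence $\bar\partial k=Ds$. The same two steps for $k$ give $t\in\partial\mathcal B$.

From now on we fix a nonzero class $H=[f]\in\mathcal A/D\mathcal A$ of weight $w\ge2$, and write $\equiv$ for equality modulo the image of $D$.

The differential algebra generated by elements $k_i$ is denoted by $\langle k_1,k_2,\dots\rangle$. If they generate it freely and it contains $f$, integration by parts defines the variational derivatives:
$$\delta f\equiv\textstyle\sum_i\delta k_i\cdot(\delta f/\delta k_i)$$
for every derivation $\delta$ supercommuting with $D$. By Euler's identity, generators with vanishing variational derivative can be removed from $f$ without changing $H$.

Put $E_a=\sum_i(a,e_i)\,\delta f/\delta\xi_{e_i}$. For $V\in\mathcal O$, let $Q_V:\mathcal A\to\mathcal O\otimes\mathcal A$ be the odd derivation that anticommutes with $D$ and has $Q_V\xi_a=\nabla_aV$. Thus $\bar D=Q_W$ on $\mathcal A$. Call $V$ *admissible* if $Q_Vf\equiv0$. Derivatives of admissible functions are admissible.

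For $V=e^\alpha:=e^{(\alpha,\Phi)}$ we obtain the *screening operator* $Q_\alpha=e^\alpha X_\alpha$, where
$$X_\alpha\xi_a=(\alpha,a),\qquad X_\alpha D=-D_\alpha X_\alpha,\qquad D_\alpha:=D+\xi_\alpha,\qquad D_\alpha^2=\partial+x_\alpha .$$
The operator $D_\alpha$ is injective on $\mathcal A_+$, and on all of $\mathcal A$ if $\alpha\ne0$. Hence the set of admissible exponents
$$Z=\{\alpha\in\mathfrak h: E_\alpha\in D_\alpha\mathcal A\}$$
is Zariski closed. Put $Z^*=Z\setminus\{0\}$.

For a local Artinian $\mathbb C$-algebra $R$, an *$R$-point* of $Z$ is an $\alpha\in R\otimes\mathfrak h$ with $E_\alpha\in D_\alpha(R\otimes\mathcal A)$. It *lies over* its reduction modulo the maximal ideal. Such points will detect polynomial factors in $W$.

**Lemma 2.2.** *If $V$ is admissible and $v\in\mathfrak h$, then*
$$\textstyle\sum_i(\nabla_v\nabla_iV)\,E_{e_i}+DQ_VE_v=0.\tag{2.2}$$
*In particular, for $\alpha\in Z$,*
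$$(\alpha,v)E_\alpha+D_\alpha X_\alpha E_v=0.\tag{2.3}$$

*Proof.* Adjoin an even differential variable $\epsilon$ with $Q_V\epsilon=0$, and let $\delta\Phi=\epsilon v$. Then
$$0\equiv\delta Q_Vf=[\delta,Q_V]f+Q_V\delta f\equiv\epsilon\textstyle\sum_i(\nabla_v\nabla_iV)E_{e_i}+Q_V(D\epsilon\cdot E_v).$$
The last term is congruent to $\epsilon\,DQ_VE_v$. ∎

**Lemma 2.3.** *Let $S\subset Z$, and suppose $(\rho,\alpha)=1$ for all $\alpha\in S$. Then $H$ has a density killed by all $Q_\alpha$, $\alpha\in S$.*

*Proof.* Give $e^\alpha$ weight $1/2$, and let $L_0$ be the weight operator. Define an even derivation $L_1$ by $L_1e^\alpha=L_1\xi_a=0$, $L_1x_a=(\rho,a)$, and
$$L_1\partial^k\xi_a=k^2\partial^{k-1}\xi_a,\qquad L_1\partial^kx_a=k(k+1)\partial^{k-1}x_a\qquad(k\ge1).$$
On generators one checks $[L_1,\partial]=2L_0$ and $[L_1,Q_\alpha]=0$. So $Q=(Q_\alpha)_{\alpha\in S}$ is a map of $\mathfrak{sl}_2$-modules from $\mathcal A$ to the graded product of the spaces $e^\alpha\mathcal A$.

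Write $Qf=Dg$. The class of $g$ in the cokernel has positive weight and is killed by $\partial$. It generates a finite-dimensional module without negative weights, so it is zero. Thus $g=Qh$, and $Q(f+Dh)=0$. ∎

### 2.2 One and two screening operators

Let $U\subset\mathfrak h$ be nondegenerate with dual bases $u_i,u^i$, and let $0\ne\rho\in U$. Put
$$G=\textstyle\sum_i\xi_{u_i}x_{u^i}-\partial\xi_\rho,\qquad K_{U,\rho}=\langle G,\ \xi_c\ (c\perp U)\rangle .$$
The linear terms show that $\mathcal A$ is a polynomial superalgebra over $K_{U,\rho}$. Its generators are $\xi_\rho$, $x_\rho$ and the $D^k\xi_c$, with $c$ in a basis of a complement of $\rho$ in $U$.

For $\gamma\in\mathfrak h$, let $\gamma'$ be its projection to $U^\perp$, and put $u=e^\gamma$. Using $\xi_\gamma Du=0$ we find
$$Q_\gamma G=(1-(\rho,\gamma))\,\partial u-\xi_{\gamma'}Du-x_{\gamma'}u.\tag{2.4}$$
In particular, if $f\in K_{U,\rho}$, then $Z$ contains $\{\gamma\in U:(\rho,\gamma)=1\}$.

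**Proposition 2.1.** *Let $\beta\in Z$ be black. There is an affine subspace $A_\beta\subset Z$ through $\beta$ with the following properties.*

1. *$(\gamma,\beta)/(\beta,\beta)\in\mathbb Z_{\le0}$ for all $\gamma\in Z\setminus A_\beta$.*
2. *An $R$-point over $\gamma$ with $(\gamma,\beta)/(\beta,\beta)\notin\mathbb Z_{\le0}$ belongs to $A_\beta$.*
3. *If $0\in A_\beta$, then $E_\beta=0$. Otherwise every $R$-point over $0$ is orthogonal to $\beta$.*

*In particular, $A_\beta$ is the only irreducible component of $Z$ through $\beta$.*

*Proof.* Put $b=(\beta,\beta)$, $U=\mathbb C\beta$, $\rho=\beta/b$, $K=K_{U,\rho}$, $\eta=\xi_\beta$ and $y=x_\beta$. Then
$$\mathcal A=K[\eta,y],\qquad Dy=\eta y-bG,\qquad X_\beta=b\,(\partial/\partial\eta-\eta\,\partial/\partial y).$$
So $\ker X_\beta=K$, and by Lemma 2.3 we may take $f\in K$. By (2.4), $Q_\gamma f\equiv u\,\ell(\gamma)$ for an affine map $\ell:\mathfrak h\to K$ with $\ell(\beta)=0$ and $\ell(0)=-\partial(\delta f/\delta G)$. Put $A_\beta=\ell^{-1}(0)$.

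Let $\gamma$ be an $R$-point, so that $\ell(\gamma)=D_\gamma g$, and put $a=(\gamma,\beta)/b$. Filter $\mathcal A$ by the weight in $\eta,y$. The leading part of $D_\gamma$ is
$$y^m\mapsto(m+a)\eta y^m,\qquad \eta y^m\mapsto y^{m+1}.$$
If all $m+a$ are units, then $g=0$. This proves (1) and (2).

If $\ell(0)=0$, then $\delta f/\delta G=0$, because it has positive weight. Hence $E_\beta=0$. Now let $\ell(0)\ne0$ and let $\gamma$ lie over $0$. Then $g\in R\otimes K$, and the coefficient of $\eta$ gives $ag=0$. The reduction of $g$ is nonzero, so $a=0$. ∎

For a grey exponent the screening operator becomes differentiation in one odd variable. It is the classical form of the zero mode $\eta_0$ of an $\eta$–$\xi$ system [FMS], whose kernel is used for bosonized superalgebras in [KSU].

**Proposition 2.2.** *Let $\beta_1,\beta_2\in Z$ be grey and adjacent, and suppose the line through them is not contained in $Z$. There are disjoint affine subspaces $B_i\subset Z$ through $\beta_i$ with the following properties.*

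1. *Each $\gamma\in Z\setminus(B_1\cup B_2)$ is orthogonal to both $\beta_i$, or has $(\gamma,\beta_1+\beta_2)/(\beta_1,\beta_2)\in\mathbb Z_{<0}$.*
2. *An $R$-point over $\beta_i$ belongs to $B_i$.*
3. *If $0\notin B_1\cup B_2$, every $R$-point over $0$ is orthogonal to both $\beta_i$.*

*In particular, $B_i$ is the only irreducible component of $Z$ through $\beta_i$.*

*Proof.* Put $b=(\beta_1,\beta_2)$, $U=\mathbb C\beta_1+\mathbb C\beta_2$ and $\rho=(\beta_1+\beta_2)/b$. Write $\eta_i=\xi_{\beta_i}$, $\omega=\eta_1\eta_2$, $y=x_{\beta_1}$, and
$$J=\omega+x_{\beta_1}-x_{\beta_2},\qquad K=\langle J,\ G,\ \xi_c\ (c\perp U)\rangle .$$
Then $\mathcal A=K[\eta_1,\eta_2,y]$, and
$$X_{\beta_1}=b\,\partial/\partial\eta_2,\qquad X_{\beta_2}=b\,(\partial/\partial\eta_1-\eta_2\,\partial/\partial y).$$
The joint kernel is $K$, so we may take $f\in K$. The element $\lambda=2b\,\delta f/\delta J$ is nonzero, since otherwise the line would lie in $Z$.

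For $\gamma=a_1\beta_1+a_2\beta_2+\gamma'$ we have
$$Q_\gamma J=b\,\big(2a_2\eta_2u+(a_1-a_2-1)Du+\xi_{\gamma'}u\big).$$
With (2.4) this gives $Q_\gamma f\equiv u\,(\ell_1(\gamma)+a_2\eta_2\lambda)$ for an affine map $\ell_1:\mathfrak h\to K$. Put $\ell_2(\gamma)=\ell_1(\gamma)-D_{\gamma'}\lambda$ and
$$B_1=\{a_2=0,\ \ell_1=0\},\qquad B_2=\{a_1=0,\ \ell_2=0\}.$$
Then $\beta_i\in B_i\subset Z$. The $B_i$ are disjoint because $D_{\gamma'}\lambda\ne0$.

Filter $\mathcal A$ by the weight in $\eta_1,\eta_2,y$. Modulo $K_+\mathcal A$ we have $D\eta_2=y+\omega$ and $Dy=\eta_1y$. So the leading part of $D_\gamma$ is, for $m\ge1$,
$$\begin{aligned}y^m&\mapsto((m+a_1)\eta_1+a_2\eta_2)y^m,&\quad \omega y^{m-1}&\mapsto(\eta_2-\eta_1)y^m,\\ \eta_1y^{m-1}&\mapsto y^m-a_2\omega y^{m-1},&\eta_2y^{m-1}&\mapsto y^m+(m+a_1)\omega y^{m-1}.\end{aligned}$$
Each line has determinant $m+a_1+a_2$.

Let $\gamma$ be an $R$-point for which these determinants are all units, and write $\ell_1(\gamma)+a_2\eta_2\lambda=D_\gamma g$. Then $g\in R\otimes K$, and
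$$a_1g=0,\qquad a_2(g-\lambda)=0,\qquad \ell_1(\gamma)=D_{\gamma'}g,\qquad \ell_2(\gamma)=D_{\gamma'}(g-\lambda).$$
If $a_1$ is a unit, then $g=0$ and $\gamma$ belongs to $B_1$. If $a_2$ is a unit, then $g=\lambda$ and $\gamma$ belongs to $B_2$. If $\gamma$ lies over a point outside $B_1\cup B_2$, then $g$ and $g-\lambda$ have nonzero reductions, so $a_1=a_2=0$. ∎

The same filtration shows that
$$K\cap D_\gamma\mathcal A=0\quad\text{for }\gamma\text{ near }\beta_1\text{ or }\beta_2.\tag{2.5}$$

### 2.3 Reflection groups

The next lemma is a variant of a lemma of Deligne [De, 4.4].

**Lemma 2.4.** *Let a connected set of black vectors span a nondegenerate space $U$. If their reflections generate an infinite group, its Zariski closure contains $SO(U)$.*

*Proof.* The group is irreducible, so its closure is reductive. Its Lie algebra $\mathfrak l\subset\Lambda^2U$ is therefore nonzero with nondegenerate trace form.

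For $r$ in the set, the $(-1)$-eigenspace of the reflection $s_r$ on $\mathfrak l$ is $r\wedge\mathfrak lr$. Hence $\mathfrak lr\subset r^\perp$ is nondegenerate. Taking commutators gives $\Lambda^2(\mathbb Cr+\mathfrak lr)\subset\mathfrak l$. Choose $V=\mathbb Cr+\mathfrak lr$ of maximal dimension; this dimension is at least two.

Let $r'$ in the set be non-orthogonal to $V$. Then $\mathfrak lr'\supset V\cap r'^\perp$, with equality by maximality. Choose a black $z\in\mathfrak lr'$, and then $v\in V\cap z^\perp$ with $(v,r')\ne0$. The commutator of $v\wedge z$ and $r'\wedge z$ shows that $v\wedge r'\in\mathfrak l$. So $(v\wedge r')r'\in V$, whence $r'\in V$. By connectedness $V=U$. ∎

The *roots* of a set $S$ are the black vectors $\alpha+\beta$ with $\alpha,\beta\in S$ and $(\alpha,\beta)\ne0$, where $\alpha=\beta$ is allowed.

**Proposition 2.3.** *Let $S\subset Z$ span a nondegenerate space $U$, and let $\rho\in U$ satisfy $(\rho,\alpha)=1$ for $\alpha\in S$. Suppose that a connected set of roots of $S$ spans $U$ and that its reflections generate an infinite group. Then $H$ has a density in $K_{U,\rho}$.*

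*Proof.* Put $K=K_{U,\rho}$, and write $\mathcal A=K\otimes\mathcal C$ using the generators listed before (2.4). The $X_\alpha$ ($\alpha\in S$) kill $K$, so they act on $\mathcal A/K_+\mathcal A\cong\mathcal C$. It suffices to show that they have no common invariant of positive weight there. Indeed, taking the terms of lowest $K$-weight then shows that their joint kernel in $\mathcal A$ is $K$, and Lemma 2.3 applies.

Let $h\in\mathcal C$ be a nonzero invariant of least positive weight. As in [SY], differentiate $h$ with respect to a generator of largest weight occurring in it. Since $X_\alpha$ lowers weight, the result is again invariant, hence a nonzero constant. So $h$ has a linear part $D^k\xi_c$ with $0\ne c\in U$.

Take a root $r=\alpha+\beta$ and put $Y=X_\alpha X_\beta+X_\beta X_\alpha$. If $c\in\mathbb C\rho$, then $k\le1$. This is impossible, because $X_\alpha\xi_\rho=1$, $Yx_\rho=-2(\alpha,\beta)$, and $Y$ kills all products $\xi_a\xi_b$. So $c\notin\mathbb C\rho$. Replacing $h$ by $Dh$ if necessary, we may assume that its linear part is $\partial^jx_c$.

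Set all odd variables to zero. Then
$$Y\partial^kx_a=-(\alpha,\beta)(r,a)\,(\partial+x_r)^k1 .$$
So $Y$ translates $x_r$, and fixes $x_r^2-2\partial x_r$, the $x_a$ with $a\perp r$, and all their derivatives.

For $\mu\in U$ let $p_\mu$ be the jet of $x=\mu/z$ at $z=1$. Then $K_+$ vanishes at $p_\mu$ exactly when $(\mu,\mu+\rho)=0$. Since $(\rho,r)=2$, the flow of $Y$ joins $p_\mu$ to $p_{\mu'}$, where
$$\mu'+\rho/2=s_r(\mu+\rho/2).$$
This flow preserves the zero set of $K_+$, and on that set it preserves $h$.

By Lemma 2.4, the polynomial $h(p_\mu)$ is therefore constant on $-\rho/2+SO(U)\rho/2$. The tangent space of this set at $0$ is $U\cap\rho^\perp$. The differential of $h(p_\mu)$ at $0$ is a nonzero multiple of $(c,\cdot)$. Hence $c\in\mathbb C\rho$, a contradiction. ∎

## 3. The set of exponents

In Subsections 3.1 and 3.2 we assume that $Z^*$ is connected and spans $\mathfrak h$.

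### 3.1 The finite case

**Proposition 3.1.** *Let $Z$ be finite. Then in $Z^*$,*
$$(\alpha,\beta)=-(\beta,\beta)\quad\text{if $\beta$ is black and $\alpha$ is adjacent to it},\tag{3.1}$$
$$(\alpha,\beta)+(\alpha,\gamma)+(\beta,\gamma)=0\quad\text{if $\{\alpha,\beta,\gamma\}$ is a connected triple}.\tag{3.2}$$

*Proof.* The spaces $A_\beta$ and $B_i$ are points. Let $S\subset Z$ have at least two elements and nonzero Gram determinant. Then $S$ cannot satisfy the hypothesis of Proposition 2.3, since $Z$ would be infinite.

Put $c(r,r')=(r,r')^2/\big((r,r)(r',r')\big)$. Two non-proportional roots with $c\notin[0,1)$ generate an infinite group. For black $\beta$ we write $\beta$ for the root $2\beta$.

For (3.1), Proposition 2.1 gives $(\alpha,\beta)=-m(\beta,\beta)$ with $m\ge1$. Suppose $m\ge2$. If $\alpha$ is black, the same proposition applied to $\alpha$ gives $c(\alpha,\beta)\ge2$. If $\alpha$ is grey, then $c(\beta,\alpha+\beta)=(m-1)^2/(1-2m)<0$. Both are impossible.

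Let $\sigma$ be the sum in (3.2), and suppose $\sigma\ne0$. We rescale the form when convenient.

(a) *All three vectors are grey.* By Proposition 2.2, each nonzero product $b$ among the three satisfies $\sigma=(1-m)b$ with $m\ge2$. So $\sigma$ is a sum of negative multiples of itself, which is absurd.

(b) *$\alpha,\beta$ are adjacent and grey, and $\gamma$ has norm $1$ and is adjacent to $\beta$.* Put $e=-(\gamma,\alpha+\beta)\in\{1,2\}$ and $b=(\alpha,\beta)$. Proposition 2.2 gives $b>0$, and $\sigma=b-e$. The Gram determinant $b(2e-2-b)$ is nonzero. The roots $\gamma,\ \alpha+\beta,\ \beta+\gamma$ form a connected basis, and $c(\alpha+\beta,\beta+\gamma)=-\sigma^2/2b<0$.

(c) *$\alpha,\beta$ are adjacent and black, and $\gamma$ is adjacent to $\alpha$.* By (3.1), $c(\alpha,\beta)=1$. Moreover $\alpha+\beta$ is orthogonal to $\alpha$ and $\beta$, but not to $\gamma$. So the Gram determinant is nonzero. A connected basis of roots consists of $\alpha$, $\beta$, and either $\gamma$ (if it is black) or $\alpha+\gamma$ (if $\gamma$ is grey).

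(d) *The triple is a path with grey middle $\alpha$ and orthogonal black ends $\beta_i$ of norms $b_i$.* The Gram determinant is $b_1b_2\sigma$. Put $r_i=\alpha+\beta_i$. Then
$$(r_1,r_2)=\sigma,\qquad c(r_1,\beta_2)=-b_2/b_1,\qquad c(r_2,\beta_1)=-b_1/b_2 .$$
These four roots are connected and span, and the two values of $c$ cannot both lie in $[0,1)$.

(e) *The triple is a path with black middle $\beta$ and orthogonal grey ends $\alpha,\gamma$.* The roots $r=\alpha+\beta$ and $r'=\gamma+\beta$ have $c(r,r')=1$. Their difference $\delta\ne0$ is orthogonal to the triple. Choose $\tau\in Z$ with $(\tau,\delta)\ne0$; say $\tau$ is adjacent to $\alpha$. Then $\{\alpha,\beta,\gamma,\tau\}$ has nonzero Gram determinant. If $\tau$ is black, then $r,r',\alpha+\tau,\tau$ is a connected basis of roots. If $\tau$ is grey, Proposition 2.2 gives $(\alpha+\tau,\beta)\ne0$, and we take $r,r',\alpha+\tau,\beta$.

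Every case is contradictory. ∎

### 3.2 The infinite case

We first record the $N=2$ currents. Let $\mathfrak h=L_1\oplus L_2$ with $L_i$ totally isotropic. Take dual bases $u_i\in L_1$, $u^i\in L_2$ and vectors $\rho_i\in L_i$. Put
$$\hat J=\textstyle\sum\xi_{u_i}\xi_{u^i}+x_{\rho_1-\rho_2},\qquad \hat G=\sum\xi_{u_i}x_{u^i}-\partial\xi_{\rho_1}.\tag{3.3}$$
Under an odd variation $\delta\xi_a=(v,a)u$ they transform as follows:
$$\begin{aligned}&\delta\hat J=(\rho_2,v)Du-\xi_vu,&&\delta\hat G=\xi_vDu&&(v\in L_1),\\ &\delta\hat J=\xi_vu-(\rho_1,v)Du,&&\delta\hat G=x_vu-(\rho_1,v)\partial u&&(v\in L_2).\end{aligned}\tag{3.4}$$
So $Q_\gamma$ kills both currents if $\gamma\in L_1\cup L_2$ and $(\rho_1+\rho_2,\gamma)=1$. It kills $\hat G$ for every $\gamma\in L_1$.

**Lemma 3.1.** *In Proposition 2.2, suppose the spans $L_i$ of the $B_i$ are totally isotropic with sum $\mathfrak h$, and $0\notin B_2$. Then we can take $f\in\langle\hat J,\hat G\rangle$ for suitable $\rho_i$, and $f\in\langle\hat G\rangle$ if $0\in B_1$. The currents used are killed by $Q_\gamma$ for all $\gamma\in B_1\cup B_2$.*

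*Proof.* Choose $\rho_1$ so that $B_2=\{\gamma\in L_2:(\rho_1,\gamma)=1\}$. Choose $\rho_2$ so that $\{\gamma\in L_1:(\rho_2,\gamma)=1\}$ contains $\beta_1$ and lies in $B_1$. Then $\hat J,\hat G\in K$. Their linear terms show that, with the $\xi_c$ ($c\perp U$), they generate $K$ freely.

Let $E'_c$ be the variational derivative in the direction $c\perp U$ for these generators. For $\gamma\in B_1\cup B_2$,
$$Q_\gamma f\equiv e^\gamma\Big(E'_{\gamma'}+\big(1-(\rho_1+\rho_2,\gamma)\big)D(\delta f/\delta\hat J)\Big).$$
The bracket lies in $K$ and is affine in $\gamma$, so it vanishes by (2.5). The projections $\gamma'$ of the two hyperplanes span $U^\perp$. Hence $E'=0$. If $B_1=L_1$, we also get $\delta f/\delta\hat J=0$. ∎

**Proposition 3.2.** *If $Z$ is infinite, one of the following holds.*

1. *$Z^*$ is a hyperplane $(\rho,\cdot)=1$, and $H$ has a density in $K_{\mathfrak h,\rho}=\langle G\rangle$.*
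2. *$Z^*\subset B_1\cup B_2$ in the situation of Lemma 3.1.*
3. *After rescaling the form, $Z^*$ consists of $\beta_1$, $\beta_2$ and the line through $\gamma_1,\gamma_2$, as in (1.3).*

*Proof.* (I) *Some black $\beta\in Z$ is not isolated.* Put $A=A_\beta$. Its black points form a dense subset, connected in the usual topology, and each has $A$ as its component. By Proposition 2.1 and continuity, every $\alpha\in Z\setminus A$ has an integer $m_\alpha\ge0$ with
$$(\alpha,\gamma)=-m_\alpha(\gamma,\gamma)\qquad\text{for all }\gamma\in A.\tag{3.5}$$

Suppose all $m_\alpha$ vanish. Then $Z^*\subset A$ by connectedness. We have $A\ne\mathfrak h$, since otherwise $E_\gamma=0$ for all black $\gamma$. So $A$ is a hyperplane missing $0$, and Proposition 2.3 with $S=A$ gives (1).

Suppose some $m_\alpha>0$. By (3.5) the direction space of $A$ is totally isotropic. A direction orthogonal to $A$ is orthogonal to all of $Z$, again by (3.5), and so is zero. Hence $A=v+\mathbb Ct$ with $v,t$ isotropic and $(t,v)=1$. Moreover $(\alpha,v)=0$ and $(\alpha,t)\ne0$.

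By Proposition 2.3 we may take $f\in K_{U,t}$, where $U=\mathbb Cv+\mathbb Ct$. With $\epsilon=\delta f/\delta G$,
$$E_a=x_a\epsilon+D(\xi_a\epsilon)+(t,a)\,\partial\epsilon\qquad(a\in U).$$
Put $\kappa=X_\alpha\epsilon$. By (2.3),
$$0=X_\alpha E_v=x_v\kappa+D_\alpha(\xi_v\kappa)+(\partial+x_\alpha)\kappa .$$
The terms of lowest degree show that $\kappa$ is constant. If $\kappa\ne0$, the linear terms give $\alpha=-2v\in U$. But then $\epsilon$ has weight $1/2$, so $\epsilon=\xi_c$ with $c\perp U$, and $\kappa=0$ after all.

Now (2.3) for the vector $t$ gives, for $\gamma=\alpha$,
$$E_\gamma=D_\gamma(\xi_\gamma\epsilon+D_\gamma\epsilon)=x_\gamma\epsilon+D(\xi_\gamma\epsilon)+\partial\epsilon .$$
This identity is affine in $\gamma$ and also holds on $A$. So the affine hull of $A$ and $\alpha$ lies in $Z$. This is impossible, because $A$ is a component.

(II) *All black points are isolated.* Take a component of positive dimension, and $\beta_2\in Z$ such that $(\beta_2,\cdot)$ is not constant on it. Any such $\beta_2$ is grey, by Proposition 2.1. A line through adjacent grey points contains black points, so Proposition 2.2 applies. Thus the component is an affine space $B_1$, and $\beta_2$ lies on $B_2$. Both have totally isotropic spans.

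By continuity, every $\alpha\in Z\setminus(B_1\cup B_2)$ has an integer $m\ge0$ with
$$(\alpha,b_1+b_2)=-m(b_1,b_2)\qquad(b_i\in B_i).\tag{3.6}$$
If $m=0$, then $\alpha$ is orthogonal to $B_1\cup B_2$. If this is so for all $\alpha$, we obtain (2), after interchanging the $B_i$ if necessary.

Suppose $m>0$ for some $\alpha$. Take a direction $t$ of $B_1$ with $(t,\beta_2)=1$. By (3.6), $(t,\alpha)=-m$, and $(t,\cdot)=1$ on $B_2$. So $\alpha$ can play the role of $\beta_2$; let $B_3$ be its component. Comparing the two versions of (3.6) gives $m=1$ and $(t,\cdot)=-1$ on $B_3$. At any further point of $Z$ the value of $(t,\cdot)$ is both $\le0$ and $\ge0$, so that point is orthogonal to all three spaces. Hence $Z^*\subset B_1\cup B_2\cup B_3$, and
$$(b_1,b_2)+(b_1,b_3)+(b_2,b_3)=0\qquad(b_i\in B_i).\tag{3.7}$$

By (3.7), a direction of one $B_i$ takes constant opposite values on the other two. These values vanish only for the zero direction. So each $B_i$ is a point or a line, and we may assume $\dim B_2\ge\dim B_3$.

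We claim that no $v_2\in B_2$ is orthogonal to any $\alpha\in B_3$. This forces $B_2$ and $B_3$ to be adjacent points. Taking the points of $B_1$ orthogonal to each of them then gives (3).

Suppose $v_2\perp\alpha$, and let $v_1$ be the point of $B_1$ orthogonal to $\alpha$. By (3.7), $v_1\perp v_2$ and $\alpha+v_1+v_2\perp Z$. So $\alpha=-v_1-v_2$. Every point of $B_3$ arises in this way. Therefore Lemma 3.1 applies, with $\rho_1=t$.

Put $\lambda=\delta f/\delta\hat J$ and $\epsilon=\delta f/\delta\hat G$. If $0\in B_1$, then $v_1=0$ and $\lambda=0$. In all cases (3.4) gives
$$E_{v_1}=-D_{v_1}(\lambda-\xi_{v_1}\epsilon),\qquad E_{v_2}=D_{v_2}(\lambda+D_{v_2}\epsilon),\qquad E_t=D(\xi_t\epsilon)-\xi_t\lambda .$$
By (2.3), $X_\alpha E_{v_i}=0$. The first equation gives $X_\alpha\lambda=-\xi_{v_1}X_\alpha\epsilon$. The second then gives $D_{-v_1}DX_\alpha\epsilon=0$, so $X_\alpha\epsilon$ is constant. As $\langle\hat J,\hat G\rangle$ has no element of weight $1/2$, we get $X_\alpha\epsilon=X_\alpha\lambda=0$.

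Now (2.3) for $t$ yields $E_\alpha=D_\alpha(\lambda+D_\alpha\epsilon)$. Comparison with $E_\alpha=-E_{v_1}-E_{v_2}$ gives
$$D(\lambda+2D\epsilon)=\xi_{v_1}(2\lambda+D\epsilon).$$
If $v_1\ne0$, then $\xi_{v_1}$ is a free variable over $\langle\hat J,\hat G\rangle$, so both brackets vanish. If $v_1=0$, then $\lambda=0$. In either case $\lambda=\epsilon=0$, contradicting $H\ne0$. ∎

### 3.3 Proof of Theorem 1.2

Each exponential in $W$ belongs to $PW$, so $\Pi\subset Z^*$. Hence $Z^*$ is connected and spans. In cases (1) and (2) of Proposition 3.2 the law is superconformal, and case (3) gives the second alternative of the theorem.

Otherwise $Z$ is finite, and $\Pi$ satisfies (3.1) and (3.2). Label each edge by the product of its ends. An induced path with two edges has opposite labels, and the labels of a triangle sum to zero. In particular, no vertex has three pairwise non-adjacent neighbours.

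Consider a triangle with labels $e_{ij}$, and an outside vertex whose products $p_1,p_2,p_3$ with it are not all zero. For each pair, either $p_i=p_j=0$ or $p_i+p_j=-e_{ij}$. There are two possibilities:

- only one product, say $p_1$, is nonzero, and $e_{12}=e_{13}=-p_1$;
- $p_i=e_{jk}$ whenever $\{i,j,k\}=\{1,2,3\}$.

In the second case we have a complete graph on four vertices, and the three labels at each vertex sum to zero. So all four vertices are grey. A fifth vertex adjacent to this graph would be adjacent to one vertex or to all four. Either would make three equal nonzero labels sum to zero. So these four vertices form $\Pi$, which is the last system in the list.

Suppose the second case never occurs. Then a triangle meets the rest of the graph in at most one vertex, at which its two labels are equal. Every vertex of degree at least three is of this kind. Its neighbours outside the triangle have equal labels, so they are pairwise adjacent, and there are at most two of them. Thus $\Pi$ is a triangle, an even cycle, or a path which may carry a triangle at either end. The labels alternate in sign along the cycle or path.

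By (3.1), the neighbours of a black vertex have equal labels, so they are pairwise adjacent. A black vertex is therefore a free end of the path, or the only black vertex of an isolated triangle. These are the Gram matrices in the list.

Finally, consider (1.3). Write $\eta_i=\xi_{\beta_i}$, $\chi_i=\xi_{\gamma_i}$ and $y_i=x_{\beta_i}$. Apply (3.3) with $L_1$ spanned by $\gamma_1,\gamma_2$, with $L_2$ spanned by $\beta_1,\ \beta_2+\gamma_2$, and with $\rho_1=-\gamma_2$, $\rho_2=-\beta_1-\beta_2-\gamma_2$. We obtain
$$J_1=y_1+y_2+\eta_1\chi_2+\eta_2\chi_1-\chi_1\chi_2,\qquad G_1=\partial\chi_2-\chi_2y_1-\chi_1(y_2+D\chi_2).$$
These two currents and $\chi_1$ are killed by $Q_{\beta_1}$ and by $Q_\gamma$ for every $\gamma$ on the line. Define $J_2,G_2$ by interchanging the indices. Then
$$J_1-J_2=-2\chi_1\chi_2,\qquad J_1^2-J_2^2=-4(y_1+y_2)\chi_1\chi_2,$$
$$\chi_1G_1-\chi_2G_2=(\partial-y_1-y_2)(\chi_1\chi_2).$$
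Hence
$$f=J_i^2-2\partial J_i-4\chi_iG_i\tag{3.8}$$
does not depend on $i$, and so it is chiral. It contains the term $2\eta_1\chi_2\eta_2\chi_1$, so it is not a total derivative.

There is no chiral current of weight $1/2$, because $\Pi$ spans. A current $\frac12(\xi,A\xi)+x_s$ with $A$ antisymmetric is chiral only if each $\alpha\in\Pi$ is an eigenvector of $A$ with eigenvalue $-(s,\alpha)$. Adjacent vectors then have opposite eigenvalues. A point of the line other than $\gamma_1,\gamma_2$ forms a triangle with $\beta_1,\beta_2$, which forces $A=0$ and $s=0$. In that case every superconformal density of weight $2$ is a total derivative, so (3.8) is not superconformal. ∎

## 4. Positive kinetic term

We now prove Theorem 1.1. Taking real and imaginary parts, we may assume that $H$ is real. Then $Z$ is stable under complex conjugation.

### 4.1 From exponents to superpotentials

The space $N=\{v:E_v=0\}$ is defined over $\mathbb R$, and $N\ne\mathfrak h$. By (2.2), $\nabla_u\nabla_vW=0$ for $v\in N$ and $u\perp N$. Indecomposability gives
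$$E_v\ne0\quad\text{for all }v\ne0.\tag{4.1}$$

**Lemma 4.1.** *Let $\beta\in Z^*$. Every $R$-point over $0$ is orthogonal to $\beta$. All $R$-points over $\beta$ belong to one affine subspace of $Z$, which does not contain $0$.*

*Proof.* For black $\beta$ use Proposition 2.1 and (4.1). Let $\beta$ be grey, so that $(\beta,\bar\beta)>0$.

Suppose the line through $\beta$ and $\bar\beta$ lies in $Z$. The first assertion follows by applying the black case to two black points of the line. The second follows from Proposition 2.1(2) for $r=\operatorname{Re}\beta$, since $(\beta,r)/(r,r)=1$.

Otherwise apply Proposition 2.2 to $\beta,\bar\beta$. The components $B_1,B_2$ are conjugate and disjoint, so neither contains $0$. ∎

We identify $P$ with the polynomial functions on $\mathfrak h$.

**Proposition 4.1.** *If $Z=\{0\}$, then $W$ is a polynomial. Otherwise $Z^*$ is connected and spans $\mathfrak h$, and every polynomial vanishing on $Z$ annihilates $W$.*

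*Proof.* By Lemma 2.1, $\nabla$ defines an $R$-point of $Z$ for every local Artinian quotient $R$ of $P/\operatorname{Ann}W$. By Krull's intersection theorem, a polynomial vanishing at all $R$-points annihilates $W$. If $Z=\{0\}$, the ring $P/\operatorname{Ann}W$ is supported at the origin, so $W$ is a polynomial.

Otherwise let $U$ be the span of a connected component of the graph $Z^*$. It is defined over $\mathbb R$, because $(\beta,\bar\beta)>0$. For $u\in U$ and $v\perp U$, the polynomial $(u,\cdot)(v,\cdot)$ vanishes on $Z$. By Lemma 4.1 it vanishes at all $R$-points. So $\nabla_u\nabla_vW=0$, and $U=\mathfrak h$.

The only $R$-point over $0$ is now $0$ itself, and the last assertion follows from Lemma 4.1. ∎

### 4.2 Polynomial superpotentials

**Proposition 4.2.** *Under (4.1), every admissible real polynomial has degree at most two.*

*Proof.* Otherwise, by differentiating, we find an admissible real polynomial $V$ of degree three. Let $C$ be its cubic part. For real $a$, let $M$ be the Hessian of $\nabla_aV$, and let $Mv=\mu v$ with $\mu\ne0$.

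Let $e$ be the part of $E_v$ of top degree $d$. Equation (2.2) for $\nabla_aV$ gives $DQe=-\mu e$, where
$$QD^k\Phi=(-1)^{k-1}MD^{k-1}\Phi .$$
Adjoin variables $D^k\Phi$ for negative $k$, and extend $Q$ by this formula. Then $\mu^2e=-\partial Q^2e$, and $Q^2$ acts on generators as $-M^2\partial^{-1}$.

View $e$ as a supersymmetric tensor, with $\partial$ acting on its $i$-th factor as a variable $k_i$. On a tensor product of eigenvectors of $M$ with eigenvalues $\mu_i$, the operator $-\partial Q^2$ is multiplication by
$$(k_1+\dots+k_d)(\mu_1^2/k_1+\dots+\mu_d^2/k_d).$$
This equals $\mu^2$ identically only if $d=1$ and $\mu_1^2=\mu^2$. Hence $E_v=D^m\xi_{Sv}$, with $m=2w-2\ge2$ and $Sv\in\operatorname{im}M$.

Let $L$ be the sum of the images of all these Hessians, so that $C$ depends only on the fields in $L$. By (4.1), $S$ is a bijection of $L$. By Euler's identity, $f$ is congruent to the sum of a quadratic polynomial in the fields of $L$ and a polynomial in the fields of $L^\perp$.

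Apply (2.2) to $V$ and $v\in L$. Set the undifferentiated $\Phi$ and the fields of $L^\perp$ to zero, and take the quadratic terms. This leaves
$$D^{m+1}(\nabla_{Sv}C)\big|_{\Phi=0}=0.$$
The left side contains the polarization of $\nabla_{Sv}C$ at $(D^2\Phi,D^{m-1}\Phi)$ with a nonzero coefficient. So $\nabla_{Sv}C=0$ for all $v\in L$, and $C=0$, a contradiction. ∎

### 4.3 Proof of Theorem 1.1

If $Z=\{0\}$, then $W$ has degree at most two, and indecomposability gives $n=1$. Otherwise Section 3 applies, by Proposition 4.1.

(I) *$Z$ is infinite.* Case (3) of Proposition 3.2 cannot occur. Its line would be stable under conjugation, and would contain a nonzero real isotropic vector. In case (2), Lemma 4.1 shows that $0\notin B_1$. So in both remaining cases $Z^*$ lies in a hyperplane $(\rho,\cdot)=1$, and Proposition 4.1 shows that $\nabla_\rho W-W$ is constant.

For each current $k$ occurring in $f$, the expression $X_\alpha k$ is polynomial in $\alpha$ and vanishes on $Z$. Hence $\bar Dk=Q_Wk=0$, and $H$ is superconformal.

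(II) *$Z$ is finite.* By Proposition 4.1, $W$ is a linear combination of the $e^\alpha$ with $\alpha\in Z$.

Suppose all of $Z^*$ is black. By (3.1) and (3.2) it contains no connected triple. So it is $\{\beta\}$ or $\{\pm\beta\}$, with $\beta$ real or imaginary. This is case (2) of the theorem.

Otherwise take a grey $\alpha=r+ia\in Z$, so that $a\perp r$ and $|a|=|r|$. Let $\gamma\ne\alpha,\bar\alpha$ be adjacent to one of them. By (3.2),
$$(\gamma,r)=-|r|^2.\tag{4.2}$$
If $\gamma$ is grey, the symmetric relation also holds, and so $\operatorname{Re}\gamma=-r$.

If $\gamma$ is black and not real, (3.1) for $\gamma,\bar\gamma$ gives $\operatorname{Re}\gamma=0$, contradicting (4.2). So a black $\gamma$ is real. Then (3.1) gives $(\gamma,r)=-|\gamma|^2$, whence $\gamma=-r$.

There is at most one such $\gamma$ up to conjugation. Indeed, of two non-conjugate ones at least one is grey. The other is adjacent to it or to its conjugate, and so would have real part $+r$.

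If $\gamma$ is grey, the same uniqueness shows that the only other neighbours of $\gamma,\bar\gamma$ are $\alpha,\bar\alpha$. If $\gamma=-r$, each of its neighbours is non-orthogonal to $\alpha$ or $\bar\alpha$. By connectedness $Z^*\subset\{\alpha,\bar\alpha,\gamma,\bar\gamma\}$, and $W$ has the form (1.2). ∎
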